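\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{Ass}{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\an}{\lfloor an\rfloor}
\newcommand{\bn}{\lfloor bn\rfloor}
\newcommand{\eps}{\varepsilon}

\title{Coalescence in critical generations of a diffusive random walk
on a Galton--Watson tree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a diffusive randomly biased walk on a Galton--Watson tree make $n$ excursions from the root,
and sample two of the vertices it has visited in generation $\bn$. Kagan found the limiting law of
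the generation of their most recent common ancestor, which is either of order $1$ or of order $n$.
We give a short, self-contained proof of this theorem. A random two-colouring reduces it to the
probability that the walk avoids a random set of traps, and this probability is computed from the
conductance recursion. Only second moments are needed, and no non-lattice condition.
\end{abstract}

\section{Introduction}

\subsection{The randomly biased walk}

Under a probability $\Pb$, let $\mathcal{E}=(\T,(V(x);\,x\in\T))$ be a branching random walk on the
real line. The root $e$ of the tree $\T$ has position $V(e)=0$, each vertex has finitely many
children, and the families of displacements of the children from their parent are i.i.d. We write
$|x|$ for the generation of $x$, $x^*$ for its parent, $u\le x$ when $u$ is an ancestor of $x$ or
$x$ itself, and $x\land y$ for the most recent common ancestor of $x$ and $y$.

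Attach an extra vertex $e^*$ to the root, and give each edge $\{x^*,x\}$ the conductance
$e^{-V(x)}$. Under the quenched law $\P^{\mathcal{E}}$, the walk $(X_j)_{j\geq0}$ starts at $e$ and
moves along an adjacent edge with probability proportional to its conductance. The annealed law is
$\P:=\Eb[\P^{\mathcal{E}}(\cdot)]$. The model goes back to R.~Lyons and R.~Pemantle \cite{LP}, and
its behaviour is governed by
\[
  \psi(t):=\log\Eb\Big[\sum_{|x|=1}e^{-tV(x)}\Big].
\]
We work in the diffusive regime, whose scaling limits were studied by G.~Faraud \cite{Far} and by
E.~A\"id\'ekon and L.~de~Raph\'elis \cite{AR}. Our only hypothesis is the following.

\begin{Ass}\label{A}
$\psi(1)=0$, $\ \rho:=e^{\psi(2)}<1$, and $\ \Eb\big[\big(\sum_{|x|=1}e^{-V(x)}\big)^2\big]<\infty$.
\end{Ass}

The hypotheses of A.~Kagan \cite{Kag} imply Assumption~\ref{A}. Indeed, they include $\psi(1)=0$,
$\psi'(1)<0$ and $\inf\{t>1;\,\psi(t)=0\}>2$, a moment of order $2+\delta$ for
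$\sum_{|x|=1}e^{-V(x)}$, and a non-lattice condition.

Let $W$ be the limit of the non-negative martingale $(\sum_{|x|=k}e^{-V(x)})_{k\ge0}$. Let $W^{(u)}$
be the same limit for the subtree rooted at $u$, with positions $V-V(u)$, and put
$Z^{(u)}:=e^{-V(u)}W^{(u)}$. Given the first $m$ generations, the variables $(W^{(u)};\,|u|=m)$ are
independent copies of $W$, and $\sum_{|u|=m}Z^{(u)}=W$. For $t,\lambda\geq0$, set
\[
  c_0:=\frac1{1-\rho}\,\Eb\Big[\sum_{x\ne y;\ |x|=|y|=1}e^{-V(x)-V(y)}\Big],
  \qquad
  v_t(\lambda):=\frac{\lambda}{1+c_0t\lambda}.
\]
The maps $v_t$ are $1$-Lipschitz and satisfy $v_s\circ v_t=v_{s+t}$.

\subsection{The range}

The steps from $e^*$ to $e$ cut the trajectory into excursions. These are finite
(Lemma~\ref{Traps}) and i.i.d.\ under $\P^{\mathcal{E}}$. Let $\mathcal{R}^{(n)}_k$ be the set of
vertices of generation $k$ visited during the first $n$ excursions, and $R^{(n)}_k$ its cardinality.
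We shall see in Lemma~\ref{Sparse} that
\[
  c_\infty:=\lim_{k\to\infty}\E\big[R^{(1)}_k\big]
\]
exists and is positive. Fix $b>0$. For $k<\bn$, we sort the vertices of $\mathcal{R}^{(n)}_{\bn}$
according to their ancestor in generation $k$ and record the rescaled sizes of the classes:
\[
  \zeta^{n,k}:=\big(\zeta^{n,k}_u;\ |u|=k\big),\qquad
  \zeta^{n,k}_u:=\frac{1}{c_\infty n}\,\#\big\{x\in\mathcal{R}^{(n)}_{\bn};\ u\le x\big\}.
\]

\subsection{The volume of a critical generation, in two colours}

Let $\zeta=(\zeta_i)$ be a random finite family of non-negative numbers. Colour its indices with
i.i.d.\ fair signs $\eps_i\in\{+,-\}$, independently of everything else. For
$\lambda_+,\lambda_-\ge0$, let
\[
  \mathcal{L}(\zeta):=\E\Big[\exp\Big(-\sum_i\lambda_{\eps_i}\zeta_i\Big)\Big]
\]
be the joint Laplace transform of the total masses of the two colours. We abbreviate
$\bar v_t:=\frac12(v_t(\lambda_+)+v_t(\lambda_-))$. The next statement contains all that we need to
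know about the walk.

\begin{prop}\label{Volume}
Under Assumption~\ref{A}, for all $a\in(0,b)$, $m\ge1$ and $\lambda_\pm\ge0$, as $n\to\infty$,
\begin{align}
  \P\big(R^{(n)}_{\bn}=0\big)&\longrightarrow p_b:=\Eb\big[e^{-W/(bc_0)}\big],\label{V0}\\
  \mathcal{L}\big(\zeta^{n,\an}\big)&\longrightarrow
     \Eb\big[\exp\big(-W\,v_a(\bar v_{b-a})\big)\big],\label{Va}\\
  \mathcal{L}\big(\zeta^{n,m}\big)&\longrightarrow
     \Eb\Big[\exp\Big(-\sum_{|u|=m}Z^{(u)}v_b(\lambda_{\eps_u})\Big)\Big].\label{Vm}
\end{align}
\end{prop}

\subsection{The genealogy problem}

Under $\P(\,\cdot\,|\,R^{(n)}_{\bn}>0)$, draw two vertices $\mathcal{X}^{(1,n)}$ and
$\mathcal{X}^{(2,n)}$ from $\mathcal{R}^{(n)}_{\bn}$, uniformly and with replacement, and put
$T_n:=|\mathcal{X}^{(1,n)}\land\mathcal{X}^{(2,n)}|$. The limiting law of $T_n$ involves the
following objects, all independent given $\mathcal{E}$.
\begin{itemize}
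\item $N_b$ is Poisson with parameter $W/(bc_0)$. For $a\in[0,b)$, the variables
$(G^i_{a,b})_{i\geq1}$ are geometric on $\{1,2,\dots\}$ with success probability $1-a/b$. We set
$N_{a,b}:=\sum_{i=1}^{N_b}G^i_{a,b}$.
\item The variables $(\xi_j)_{j\geq1}$ are exponential with mean $1$.
\item The processes $\mathcal{Y}^{(u)}$ are copies of the Feller diffusion $\mathcal{Y}$ started
from $1$, for which $\E[e^{-\lambda\mathcal{Y}_t}]=e^{-v_t(\lambda)}$. We set
$\mathcal{Y}_\infty:=0$.
\end{itemize}

\begin{theo}[Kagan, Theorem 1.3 in \cite{Kag}]\label{Main}
Under Assumption~\ref{A}, for all $a\in(0,b)$ and $m\ge1$,
\begin{equation}\label{Recent}
  \lim_{n\to\infty}\P(T_n\ge\an)
  =\E\left[\frac{\sum_{j=1}^{N_{a,b}}\xi_j^2}{\big(\sum_{j=1}^{N_{a,b}}\xi_j\big)^2}
  \,\middle|\,N_{a,b}>0\right],
\end{equation}
\begin{equation}\label{Remote}
  \lim_{n\to\infty}\P(T_n<m)
  =1-\E\left[\frac{\sum_{|u|=m}\big(Z^{(u)}\mathcal{Y}^{(u)}_{b/Z^{(u)}}\big)^2}
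  {\big(\sum_{|u|=m}Z^{(u)}\mathcal{Y}^{(u)}_{b/Z^{(u)}}\big)^2}
  \,\middle|\,\max_{|u|=m}\mathcal{Y}^{(u)}_{b/Z^{(u)}}>0\right],
\end{equation}
and
\begin{equation}\label{Sum}
  \lim_{a\to0}\,\lim_{n\to\infty}\P(T_n\ge\an)+\lim_{m\to\infty}\,\lim_{n\to\infty}\P(T_n<m)=1.
\end{equation}
\end{theo}

Formula \eqref{Recent} is the counterpart of a theorem of K.~B.~Athreya \cite{Ath} for critical
Galton--Watson trees. Generations of order $o(n)$ are treated in \cite{KagSmall}, and local times in
critical generations in \cite{KagLoc}.

The proof in \cite{Kag} starts with a functional limit theorem for the range and the local times.
That result uses moment estimates for edge local times, the invariance principle of \cite{AR}, the
asymptotics of return times \cite{Hu} and a Ray--Knight theorem. A Yaglom law is then deduced with
the help of the conductance estimate of \cite{Rou}, and the excursions are decoupled. The proof
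below needs none of these results. In particular it bypasses the functional limit theorem, which we
do not reprove.

Our argument has three parts. First, the probability of having the same ancestor in generation $k$
is determined by the joint law of two numbers, the masses of the two colours (Lemma~\ref{Colour}).
Second, the Laplace transform of these masses is exactly the probability of avoiding a random set of
traps, so it is given by the usual conductance recursion with random boundary values (see
\eqref{Exact}). Third, a single $L^2$ estimate (Lemma~\ref{Flow}) solves this recursion
asymptotically for all the boundary values that occur.

The tools have precedents. Reading a generating function as the probability that nothing is marked
is van Dantzig's method of collective marks \cite{vD}. Colouring the classes of a random partition
independently is the divide-and-colour construction of O.~H\"aggstr\"om \cite{Hag}; see
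\cite{ST,BMMU} for what the colours reveal about the partition. The recursion has been analysed in
\cite{HS,ABL,Hu,CHL,Rou}. For the conductance to a whole generation, the limit \eqref{Kolm} below is
due to P.~Rousselin \cite{Rou}; we rederive it from Lemma~\ref{Flow}. The bound \eqref{Jensen}, and
the idea of comparing the recursion with its linearisation over an intermediate number of
generations, appear for a related network in the work of D.~Chen, Y.~Hu and S.~Lin \cite{CHL}.

\medskip
Section~\ref{Prelim} studies the recursion. Proposition~\ref{Volume} is proved in
Section~\ref{SecVolume} and Theorem~\ref{Main} in Section~\ref{SecMain}.

\section{Proofs of the results}

\subsection{Preliminary results}\label{Prelim}

Give each vertex $x$ two marks: a fair sign $\eps_x$ and a variable $U_x$ uniform on $[0,1]$. The
marks are independent of each other, of the environment and of the walk. From now on $\Eb$ also
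averages over the marks, and $\|\cdot\|$ is the norm of $L^2(\Pb)$.

A \emph{functional} $B$ is a measurable function of the marked environment. We write $B^{(u)}$ for
its value on the marked subtree rooted at $u$, with positions $V-V(u)$. Define
\[
  \Lambda B:=\sum_{|u|=1}e^{-V(u)}B^{(u)}
  \qquad\text{and, for }B\geq0,\qquad
  \Phi B:=\frac{\Lambda B}{1+\Lambda B}.
\]
Then $\Lambda^kB=\sum_{|u|=k}e^{-V(u)}B^{(u)}$ and $\Lambda W=W$. Both maps preserve order, and
$\Lambda$ preserves expectations because $\psi(1)=0$. For $B\geq0$,
\begin{equation}\label{Algebra}
  0\le\Phi^kB\le\Lambda^kB\qquad\text{and}\qquad\Lambda B-\Phi B=(\Lambda B)(\Phi B).
\end{equation}

\begin{lemm}\label{Moments}
We have $\Eb[W]=1$ and $\Eb[W^2]=c_0$. For every functional $B\in L^2$,
\begin{equation}\label{Contract}
  \big\|\Lambda^kB-\Eb[B]W\big\|=\rho^{k/2}\,\big\|B-\Eb[B]W\big\|.
\end{equation}
If $0\le B\le1$ and $0\le i\le j$, then
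\begin{gather}
  0\le\Eb[\Phi^iB]-\Eb[\Phi^jB]\le\frac{\rho^i}{1-\rho}\,\Eb[B^2]+c_0(j-i)\,\Eb[B]^2,\label{Loss}\\
  \Eb[\Phi^jB]\le\frac1{j+1}.\label{Jensen}
\end{gather}
\end{lemm}

\begin{proof}
Expanding the square gives $\Eb[(\Lambda B)^2]=\rho\,\Eb[B^2]+c_0(1-\rho)\Eb[B]^2$. By iteration,
\begin{equation}\label{Square}
  \Eb[(\Lambda^kB)^2]=\rho^k\,\Eb[B^2]+c_0(1-\rho^k)\,\Eb[B]^2.
\end{equation}
Thus the martingale $\Lambda^k1$ converges to $W$ in $L^2$, which gives the two moments of $W$.
Applying \eqref{Square} to $B-\Eb[B]W$ gives \eqref{Contract}. By \eqref{Algebra} and
\eqref{Square},
\[
  0\le\Eb[\Phi^kB]-\Eb[\Phi^{k+1}B]=\Eb\big[(\Lambda\Phi^kB)(\Phi^{k+1}B)\big]
  \le\Eb\big[(\Lambda^{k+1}B)^2\big]\le\rho^k\,\Eb[B^2]+c_0\Eb[B]^2,
\]
and summing over $i\le k<j$ gives \eqref{Loss}. Finally, Jensen's inequality yields
$\Eb[\Phi B]\le\Eb[B]/(1+\Eb[B])$, and \eqref{Jensen} follows by induction.
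\end{proof}

The link between $\Phi$ and the walk is the following classical recursion.

\begin{lemm}\label{Traps}
The walk is almost surely recurrent. Let $A$ be a set of vertices of generation $N$, called traps.
For $|x|\le N$, let $\beta_x$ be the quenched probability that the walk started at $x$ hits $A$
before $x^*$. Then $\beta_x=\un_{\{x\in A\}}$ if $|x|=N$, and if $|x|<N$,
\begin{equation}\label{Recursion}
  \beta_x=\frac{S_x}{1+S_x},\qquad\text{where }S_x:=\sum_{y;\ y^*=x}e^{V(x)-V(y)}\beta_y.
\end{equation}
\end{lemm}

\begin{proof}
The case $|x|=N$ is clear. Let $|x|<N$, and suppose that from each child $y$ of $x$ the walk hits
$A\cup\{x\}$ almost surely. Conditioning on the first step,
\[
  \Big(1+\sum_{y;\ y^*=x}e^{V(x)-V(y)}\Big)\beta_x
  =\sum_{y;\ y^*=x}e^{V(x)-V(y)}\big(\beta_y+(1-\beta_y)\beta_x\big),
\]
which is \eqref{Recursion}. The supposition holds when $A$ is the whole generation $N$, because
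generations are finite. Hence the walk reaches generation $N$ before $e^*$ with annealed probability
$\Eb[\Phi^N1]$, which tends to $0$ by \eqref{Jensen}. So the walk is recurrent, and the supposition
holds for every $A$.
\end{proof}

In particular, if for some $k\le N$ we have $\beta_u=B^{(u)}$ for all $|u|=k$, then
$\beta_e=\Phi^kB$. Our main estimate describes such iterates. Throughout,
$\ell:=\lfloor\sqrt n\rfloor$.

\begin{lemm}\label{Flow}
Let $B_n$ be $[0,1]$-valued functionals with $K:=\sup_n n\Eb[B_n]<\infty$, and put
$\theta_n:=n\Eb[\Phi^\ell B_n]$. If $j_n/n\to t\in(0,\infty)$, then
\[
  \big\|n\Phi^{j_n}B_n-v_t(\theta_n)W\big\|\longrightarrow0.
\]
\end{lemm}

\begin{proof}
Write $F_j:=\Phi^jB_n$, $\ y_j:=n\Eb[F_j]\in[0,K]$ and $D_j:=nF_j-y_jW$. All error terms below are
uniform in $j\ge2\ell$ as $n\to\infty$. By \eqref{Loss},
\begin{equation}\label{Slow}
  0\le y_{j-\ell}-y_j\le\frac{n\rho^\ell}{1-\rho}+\frac{c_0K^2\ell}{n}=o(1).
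\end{equation}

\noindent\textbf{Step 1}: $\|D_j\|=o(1)$. Since $F_j\le\Lambda^\ell F_{j-\ell}$,
\[
  -KW\le D_j\le n\big(\Lambda^\ell F_{j-\ell}-\Eb[F_{j-\ell}]W\big)+(y_{j-\ell}-y_j)W.
\]
By \eqref{Contract} and \eqref{Slow}, the right-hand side has norm at most
$n\rho^{\ell/2}(1+\sqrt{c_0})+o(1)$. So the positive part $D_j^+$ tends to $0$ in $L^2$. As $D_j$ is
centred, the negative part $D_j^-$ tends to $0$ in $L^1$. It is dominated by $KW\in L^2$, so it also
tends to $0$ in $L^2$.

\smallskip
\noindent\textbf{Step 2}: the means. We have $n\Lambda F_j=y_jW+\Lambda D_j$, and
$\|\Lambda D_j\|\le\|D_j\|$ by \eqref{Contract}. Therefore \eqref{Algebra} and Step 1 give
\[
  n(y_j-y_{j+1})=\Eb\big[(y_jW+\Lambda D_j)(y_{j+1}W+D_{j+1})\big]=c_0\,y_jy_{j+1}+o(1).
\]
Solving for $y_{j+1}$, we get $y_{j+1}=v_{1/n}(y_j)+o(1/n)$. The maps $v_s$ form a semigroup of
$1$-Lipschitz maps, so the errors made in $O(n)$ steps add up to $o(1)$:
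\[
  y_{j_n}=v_{(j_n-2\ell)/n}(y_{2\ell})+o(1)=v_t(\theta_n)+o(1).
\]
The last equality uses $y_{2\ell}=\theta_n+o(1)$, which is \eqref{Slow} for $j=2\ell$, and
$\theta_n\le K$. Together with Step 1, this proves the lemma.
\end{proof}

We first apply this to sparse independent traps. Let $I_q:=\un_{\{U_e\le q\}}$.

\begin{lemm}\label{Sparse}
The sequence $r_i:=\E[R^{(1)}_i]$ has a limit $c_\infty\in[1-\rho,1]$. If $q_n\in[0,1]$,
$c_\infty nq_n\to\lambda\in[0,\infty)$ and $j_n/n\to t\in(0,\infty)$, then
$n\Phi^{j_n}I_{q_n}\to v_t(\lambda)W$ in $L^2$.
\end{lemm}

\begin{proof}
By the series law, that is \eqref{Recursion} with $A=\{x\}$, an excursion visits $x$ with quenched
probability $1/h_x$, where $h_x:=\sum_{e\le w\le x}e^{V(w)}\geq e^{V(x)}$. So
$r_i=\Eb[\sum_{|x|=i}1/h_x]\le1$. By the Cauchy--Schwarz inequality and the branching property,
\[
  1=\Eb\Big[\sum_{|x|=i}e^{-V(x)}\Big]^2\le r_i\,\Eb\Big[\sum_{|x|=i}e^{-2V(x)}h_x\Big]
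  =r_i\sum_{k=0}^i\rho^{i-k}\le\frac{r_i}{1-\rho}.
\]
Lemma~\ref{Traps} with $A=\{x;\ |x|=i,\ U_x\le q\}$ gives
$\Eb[\Phi^iI_q]=\E[1-(1-q)^{R^{(1)}_i}]$. By dominated convergence, $\Eb[\Phi^iI_q]=qr_i+o(q)$ as
$q\to0$, for each fixed $i$. Hence $(r_i)$ is non-increasing by \eqref{Loss}, and the first claim
follows.

Next, \eqref{Loss} with $B=I_{q_n}$ and $j=\ell$ reads
\[
  0\le n\Eb[\Phi^iI_{q_n}]-n\Eb[\Phi^\ell I_{q_n}]\le\frac{\rho^i}{1-\rho}\,nq_n+c_0\,\ell\,nq_n^2.
\]
Here $n\Eb[\Phi^iI_{q_n}]\to\lambda r_i/c_\infty$ and $\ell\,nq_n^2\to0$. Letting $n\to\infty$ and
then $i\to\infty$ shows that $n\Eb[\Phi^\ell I_{q_n}]\to\lambda$. Now apply Lemma~\ref{Flow}.
\end{proof}

\subsection{Proof of Proposition \ref{Volume}}\label{SecVolume}

Given the marked environment, $n$ excursions avoid a set of traps with probability $(1-\beta_e)^n$.
If $n\beta_e\to Y$ in probability, the expectation of this quantity tends to $\Eb[e^{-Y}]$ by
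bounded convergence. So in each case it suffices to choose the traps and to find $Y$.

\begin{proof}[Proof of \eqref{V0}]
Make every vertex of generation $\bn$ a trap, so that $\beta_e=\Phi^{\bn}1$. Let $\delta\in(0,b)$.
By \eqref{Jensen}, Lemma~\ref{Flow} applies with $B_n=\Phi^{\lfloor\delta n\rfloor}1$ and
$j_n=\bn-\lfloor\delta n\rfloor$. Since $v_t\le1/(c_0t)$, this gives the upper bound in
\[
  v_b(\lambda)W+o(1)\le n\Phi^{\bn}1\le\frac{W}{c_0(b-\delta)}+o(1),
\]
where the error terms tend to $0$ in $L^2$. The lower bound holds for every $\lambda\geq0$, by
Lemma~\ref{Sparse} and $I_q\le1$. As $\delta$ and $\lambda$ are arbitrary,
\begin{equation}\label{Kolm}
  n\Phi^{\bn}1\longrightarrow\frac{W}{bc_0}\quad\text{in probability},
\end{equation}
and \eqref{V0} follows.
\end{proof}

\begin{proof}[Proof of \eqref{Va} and \eqref{Vm}]
Let $k=\an$ or $k=m$, and in the second case put $a:=0$. Set
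$q_\pm:=1-e^{-\lambda_\pm/(c_\infty n)}$. Declare a vertex $x$ of generation $\bn$ a trap when
$U_x\le q_{\eps_u}$, where $u$ is its ancestor in generation $k$.

Given the environment, the walk and the signs, the probability that no visited vertex is a trap is
$\exp(-\sum_{|u|=k}\lambda_{\eps_u}\zeta^{n,k}_u)$. Conditioning instead on the marked environment
and using Lemma~\ref{Traps}, we obtain the identity
\begin{equation}\label{Exact}
  \mathcal{L}(\zeta^{n,k})=\Eb\big[(1-\Phi^kB_n)^n\big],\qquad
  B_n:=\sum_{\sigma\in\{+,-\}}\un_{\{\eps_e=\sigma\}}\,\Phi^{\bn-k}I_{q_\sigma}.
\end{equation}
By Lemma~\ref{Sparse}, $nB_n\to v_{b-a}(\lambda_{\eps_e})W$ in $L^2$. In particular,
$n\Eb[B_n]\to\bar v_{b-a}$ and $\Eb[B_n^2]=O(n^{-2})$. So \eqref{Loss} with $i=0$ gives
\begin{equation}\label{NoLoss}
  \max_{j\le\ell}\ n\big(\Eb[B_n]-\Eb[\Phi^jB_n]\big)=O(\ell/n)\longrightarrow0.
\end{equation}

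If $k=\an$, then $\theta_n\to\bar v_{b-a}$ by \eqref{NoLoss}, and Lemma~\ref{Flow} yields
$n\Phi^kB_n\to v_a(\bar v_{b-a})W$ in $L^2$. This proves \eqref{Va}.

If $k=m$, then $n(\Lambda^mB_n-\Phi^mB_n)$ is non-negative, and its mean tends to $0$ by
\eqref{NoLoss}. Since $\Lambda$ is a contraction of $L^1$, we get, in $L^1$,
\begin{equation}\label{Linear}
  n\Phi^mB_n\longrightarrow\Lambda^m\big(v_b(\lambda_{\eps_e})W\big)
  =\sum_{|u|=m}Z^{(u)}v_b(\lambda_{\eps_u}).
\end{equation}
This proves \eqref{Vm}.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{SecMain}

For a random finite family $\zeta$ of non-negative numbers, write $|\zeta|:=\sum_i\zeta_i$ and
\[
  Q(\zeta):=\E\bigg[\frac{\sum_i\zeta_i^2}{|\zeta|^2}\,\bigg|\,|\zeta|>0\bigg].
\]
The event $\{T_n\ge k\}$ says that the two sampled vertices have the same ancestor in generation
$k$. Therefore $\P(T_n\ge k)=Q(\zeta^{n,k})$.

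\begin{lemm}\label{Colour}
Suppose that $\mathcal{L}(\zeta^n)\to\mathcal{L}(\zeta)$ for all $\lambda_\pm\ge0$, and that
$\P(|\zeta^n|=0)\to\P(|\zeta|=0)<1$. Then $Q(\zeta^n)\to Q(\zeta)$.
\end{lemm}

\begin{proof}
Let $M_\pm:=\sum_{i;\,\eps_i=\pm}\zeta_i$. The signs are independent and fair, so
$\E[(M_+-M_-)^2\,|\,\zeta]=\sum_i\zeta_i^2$. Hence
\[
  Q(\zeta)=\int\Big(\frac{x-y}{x+y}\Big)^2\mu_\zeta(\mathrm{d}x,\mathrm{d}y),
\]
where $\mu_\zeta$ is the law of $(M_+,M_-)$ given $|\zeta|>0$. The Laplace transform of $\mu_\zeta$
is $(\mathcal{L}(\zeta)-p)/(1-p)$, where $p=\P(|\zeta|=0)$. By the continuity theorem,
$\mu_{\zeta^n}\to\mu_\zeta$ weakly on $[0,\infty)^2$. The integrand is bounded, and it is continuous
away from the origin, which $\mu_\zeta$ does not charge. So the integrals converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For $a\in[0,b)$ and $m\geq1$, consider the families
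\[
  \eta^a:=\big(c_0(b-a)\xi_j;\ 1\le j\le N_{a,b}\big),\qquad
  \chi^m:=\big(Z^{(u)}\mathcal{Y}^{(u)}_{b/Z^{(u)}};\ |u|=m\big).
\]
The right-hand sides of \eqref{Recent} and \eqref{Remote} are $Q(\eta^a)$ and $1-Q(\chi^m)$.

Let us compute their transforms. Each entry of $\eta^a$ contributes to $\mathcal{L}(\eta^a)$ the
factor
\[
  s:=\frac12\sum_{\sigma\in\{+,-\}}\frac1{1+c_0(b-a)\lambda_\sigma}=1-c_0(b-a)\bar v_{b-a}.
\]
Since $1-\E[s^{G^1_{a,b}}]=b(1-s)/(b-as)$ and $b-as=(b-a)(1+c_0a\bar v_{b-a})$,
\begin{equation}\label{La}
  \mathcal{L}(\eta^a)=\E\big[s^{N_{a,b}}\big]
  =\Eb\Big[\exp\Big(-\frac{W(1-s)}{c_0(b-as)}\Big)\Big]
  =\Eb\big[\exp\big(-W\,v_a(\bar v_{b-a})\big)\big].
\end{equation}
Since $\E[e^{-\lambda z\mathcal{Y}_{b/z}}]=e^{-zv_b(\lambda)}$ for all $z\geq0$,
\begin{equation}\label{Lm}
  \mathcal{L}(\chi^m)=\Eb\Big[\exp\Big(-\sum_{|u|=m}Z^{(u)}v_b(\lambda_{\eps_u})\Big)\Big].
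\end{equation}
When $\lambda_+=\lambda_-=\lambda$, both transforms equal $\Eb[e^{-Wv_b(\lambda)}]$. Letting
$\lambda\to\infty$, we find $\P(|\eta^a|=0)=\P(|\chi^m|=0)=p_b$, and $p_b<1$ because $\Eb[W]=1$.
Proposition~\ref{Volume} and Lemma~\ref{Colour} now give $Q(\zeta^{n,\an})\to Q(\eta^a)$ for
$a\in(0,b)$, and $Q(\zeta^{n,m})\to Q(\chi^m)$. These are \eqref{Recent} and \eqref{Remote}.

It remains to prove \eqref{Sum}. As $a\to0$, \eqref{La} shows that
$\mathcal{L}(\eta^a)\to\Eb[e^{-\bar v_bW}]=\mathcal{L}(\eta^0)$. As in \eqref{Linear}, the sum in
\eqref{Lm} is $\Lambda^m(v_b(\lambda_{\eps_e})W)$, and by \eqref{Contract} it tends to $\bar v_bW$
in $L^2$ as $m\to\infty$. So $\mathcal{L}(\chi^m)\to\mathcal{L}(\eta^0)$ as well. By
Lemma~\ref{Colour}, the two terms in \eqref{Sum} are $Q(\eta^0)$ and $1-Q(\eta^0)$.
\end{proof}

\end{document}
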